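# A short proof of Hölder regularity for the porous medium equation with drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim and Zhang proved that bounded solutions of $u_t=\Delta u^m+\operatorname{div}(uV)$ are Hölder continuous when $V\in L^p$ with $p>d+\frac4{d+2}$. Hwang and Zhang extended this to the sharp range $p>d$. We give a short proof in the sharp range, under a weaker Morrey condition on the drift. It rests on one lemma, in which a level moves by an ordinary differential equation and a Gaussian-weighted energy decays. The proof uses neither De Giorgi or Moser iteration nor the regularity theory of uniformly parabolic equations. The same lemma gives the uniform $L^\infty$ bound of Kim and Zhang.

## 1. Introduction

Fix $m>1$ and $d\ge1$. Write $Q_r=B_r\times(-r^2,0)$ and $Q_r(z)=z+Q_r$. We consider

$$u_t=\Delta u^m+\operatorname{div}F,\tag{1}$$

the case of interest being $F=uV$. A *weak solution* on $\Omega\times J$ is a bounded function $u\ge0$ that satisfies (1) in distributions, with $u\in C(J;L^1_{\rm loc}(\Omega))$ and $\nabla u^m,F\in L^2_{\rm loc}$. Fix $\beta\in(0,1]$, extend $F$ by zero, and put

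$$[F]^2=\sup_{z,\ 0<r\le1}\ r^{-d-2\beta}\iint_{Q_r(z)}|F|^2 .$$

**Theorem 1.** *There is $\alpha=\alpha(d,m,\beta)>0$ such that every weak solution of (1) in $Q_1$ with $u\le M$ and $[F]\le K$ has a representative satisfying*

$$|u(x,t)-u(x',t')|\le C(d,m,\beta,M,K)\,\big(|x-x'|+|t-t'|^{1/2}\big)^\alpha\quad\text{in }Q_{1/2}.$$

If $p,q\in[2,\infty]$ and $\beta=1-\frac dp-\frac2q>0$, Hölder's inequality gives $[uV]\le CM\|V\|_{L^q_tL^p_x}$. So Theorem 1 contains the main regularity theorem of Kim and Zhang [KZ, Theorems 1.1(c) and 4.1], where $q=\infty$ and $p>d+\frac4{d+2}$.

We also prove the other two parts of [KZ, Theorem 1.1]. As in that paper, a *global solution* is a weak solution with $F=uV$ and $u(0)=u_0$ such that, for every $T$, we have $u\in C([0,T];L^1(\mathbb R^d))\cap L^\infty$ and $\nabla u^m,uV\in L^2(\mathbb R^d\times(0,T))$.

**Theorem 2.** *Let $0\le u_0\in L^1\cap L^\infty(\mathbb R^d)$ and $V\in L^p(\mathbb R^d)$, with $p>d$ and $p\ge2$.*

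*(a) There is a global solution, bounded for all time by $C(d,m,p,\|u_0\|_1,\|u_0\|_\infty,\|V\|_p)$.*

*(b) It is unique if $V$ is bounded and Lipschitz.*

The condition $p\ge2$ is automatic for $d\ge2$. For $d=1$ it ensures $uV\in L^2$, and it is implicit in the existence proof of [KZ]. The counterexamples of [KZ] at $p=d$ are separate results and are not reproved here.

### Previous results

For $V=0$, Hölder continuity is due to Caffarelli and Friedman [CF] and, for local solutions, to DiBenedetto and Friedman [DF]. Mizuno [M] treated the Cauchy problem with external forces. After [KZ], Hwang and Zhang [HZ] reached the full subcritical range $\frac dp+\frac2q<1$. Black [B] extended their result to more general nonlinearities, to source terms, and up to the boundary.

The proofs in [KZ, HZ, B] follow the scheme of [DF]. In [KZ] its ingredients are:

1. a De Giorgi iteration for sublevel sets, with two coupled sequences to handle the drift;
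2. a logarithmic estimate that propagates measure information in time;
3. a measure-shrinking lemma based on De Giorgi's isoperimetric inequality;
4. a second De Giorgi iteration, for superlevel sets;
5. the regularity theory of uniformly parabolic equations, used where $u$ stays away from zero.

Liao [L] streamlined the classical scheme by using expansion of positivity, which removes the logarithmic estimate. His approach still rests on De Giorgi's level-set method.

### What is new

The contribution is the proof. Lemma 3 below replaces all five ingredients. The drift enters through a single weighted integral, which is why a Morrey condition suffices. The only functional inequalities used are the Poincaré and logarithmic Sobolev inequalities for a truncated Gaussian.

The idea is as follows. Normalize $w=u^m$ so that $0\le w\le1$ and the equation linearizes at $w=1$ to the heat equation. Move a level $k(t)$ at a speed proportional to the Gaussian mean of $g$, where $g=w-k$ or $g=(w-k)_+$. In the energy inequality this motion supplies the square of the mean, which is the term that Poincaré's inequality does not control. Hence the energy decays like a power of the remaining time, and the level travels at most about $1+\eta$ times the initial $L^2$ size of $g$.

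With $g=w-k$, this gives Hölder continuity wherever $w$ is close to $1$ on average. With $g=(w-k)_+$, it shows that *any* deficit in the average lowers the supremum, because $\eta$ can be arbitrarily small.

Several devices are borrowed. The backward heat kernel is used as in monotonicity formulas such as Struwe's [S]. Differential inequalities replace iteration in the work of Tilli [T] on elliptic equations and of Silvestre and Vicol [SV] on linear drift-diffusion. The intrinsic rescaling is that of [DF], and the treatment of the time derivative follows Alt and Luckhaus [AL]. Our argument uses that the principal part is the Laplacian, and it does not cover measurable coefficients.

## 2. Normalization and the weight

Unless stated otherwise, $c$ and $C$ are positive constants depending only on $d,m,\beta$.

Put $b(w)=mw^{1/m}$, so that $b'\ge1$ on $(0,1]$ and $b'(1)=1$. If $u$ solves (1), then $w(x,t)=u^m(x,t/m)$ solves

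$$\partial_tb(w)=\Delta w+\operatorname{div}F,\tag{2}$$

with the field $F(x,t/m)$, whose seminorm is at most $\sqrt m\,[F]$. Call a weak solution of (2) *normalized* if $0\le w\le1$ and $[F]\le1$.

For $\lambda,\kappa>0$, equation (2) is preserved by the rescaling

$$\tilde w=\lambda^{-1}w(\kappa x,\kappa^2\lambda^{1/m-1}t),\qquad \tilde F=\kappa\lambda^{-1}F(\kappa x,\kappa^2\lambda^{1/m-1}t).\tag{3}$$

A cylinder of radius $r$ is mapped into one of radius $C_\lambda\kappa r$. A change of variables therefore gives $[\tilde F]\le C_\lambda\kappa^\beta[F]$ for small $\kappa$.

Throughout, $s=-t\in(0,1]$. Define

$$G_s(x)=(4\pi s)^{-d/2}e^{-|x|^2/4s},\qquad \zeta(x)=(1-|x|^2)_+^3,\qquad Z(s)=\int\zeta G_s,$$

$$\rho(x,t)=\frac{\zeta(x)G_s(x)}{Z(s)},\qquad \langle g\rangle=\langle g\rangle_t=\int g(x,t)\rho(x,t)\,dx .$$

Thus $\rho(\cdot,t)$ is a probability density on $B_1$. We need four facts about it.

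**Derivatives.** We have $c\le Z\le1$ and $|Z'|=|\int G_s\Delta\zeta|\le C$. Also $|\nabla\zeta|\le C|x|$ and $|\nabla\zeta|^2\le C\zeta$. Direct differentiation gives

$$\rho_t=\Big(\frac d{2s}-\frac{|x|^2}{4s^2}+\frac{Z'}Z\Big)\rho,\qquad \rho_t+\Delta\rho=\frac{2\nabla\zeta\cdot\nabla G_s+G_s\Delta\zeta+Z'\rho}{Z}.$$

Since $(1+|x|^2/s)G_s\le CG_{2s}$, it follows that in $B_1$

$$\rho_t\le\frac Cs\rho,\qquad |\rho_t+\Delta\rho|+\rho+s\frac{|\nabla\rho|^2}{\rho}\le CG_{2s}.\tag{4}$$

**A lower bound.** For $r\le\frac14$,

$$\rho\ge cr^{-d}\quad\text{on }S_r:=B_{2r}\times(-3r^2,-r^2).\tag{5}$$

**Functional inequalities.** Let $e^{-W}$ be a probability density on a ball, with $D^2W\ge\frac1{2s}\mathrm{Id}$. Then for $g\in H^1$ its averages satisfy

$$\langle g^2\rangle-\langle g\rangle^2\le2s\langle|\nabla g|^2\rangle,\qquad \Big\langle g^2\log\frac{g^2}{\langle g^2\rangle}\Big\rangle\le4s\langle|\nabla g|^2\rangle .\tag{6}$$

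These are the classical inequalities of Brascamp–Lieb and Bakry–Émery; see [BL]. They apply to $\rho$ because $-\log\zeta$ is convex.

**The drift.** If $[F]\le1$, then

$$f(t):=1+\int_{B_1}|F|^2G_{2s}\,dx\qquad\text{satisfies}\qquad\int_{-1}^0s^{-\beta/2}f\,dt\le C.\tag{7}$$

Indeed, with $r=\max(|x|,\sqrt s)$ we have $G_{2s}\le Csr^{-d-2}$, so $s^{-\beta/2}G_{2s}\le Cr^{-d-\beta}$. The integral of $s^{-\beta/2}|F|^2G_{2s}$ over $Q_{2^{-j}}\setminus Q_{2^{-j-1}}$ is therefore at most $C2^{-j\beta}$, and we sum over $j\ge0$.

## 3. The moving level

Let $P$ be either of the functions $P(y)=y$ and $P(y)=y_+$. For $w\in[0,1]$ and $k\in[\frac12,1]$ put

$$g=P(w-k),\qquad h=b(k+g)-b(k),\qquad H(w,k)=\int_k^{k+g}(y-k)\,b'(y)\,dy .$$

Then $\partial_wH=g\,b'(w)$ and $\partial_kH=-h$. Moreover

$$|h-g|\le C(1-k+|g|)\,|g|,\qquad 0\le H-\tfrac12g^2\le|g|\,|h-g|.\tag{8}$$

To see this, write

$$h-g=\int_k^{k+g}(b'-1)\,dy,\qquad H-\tfrac12g^2=\int_k^{k+g}(y-k)(b'-1)\,dy .$$

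The second claim follows from $b'\ge1$. For the first, if $|g|\le\frac14$ use $b'(y)-1\le C(1-y)$ on $[\frac14,1]$. If $|g|>\frac14$ use $\int_0^1b'=m$.

**Lemma 3.** *For every $\eta\in(0,\frac12]$ there are $\delta\in(0,\frac\eta2]$ and $\tau_0\in(0,1]$, depending only on $\eta,d,m,\beta$, with the following property. Let $w$ be normalized on $B_2\times[-\tau,0)$, where $0<\tau\le\tau_0$. Suppose that*

$$1-2\delta\le k_0\le1,\qquad 2\langle H(w,k_0)\rangle_{-\tau}\le\delta^2 .$$

*Then there is a number $\ell$ such that*

$$|\ell-k_0|\le(1+\eta)\delta,\qquad \langle|P(w-\ell)|\rangle_t\le(|t|/\tau)^{\beta/8}\quad\text{for }-\tau\le t<0 .$$

*Proof.* Put $\gamma=\beta/4\le\frac14$, and let $k(t)$ solve

$$k'=\frac\gamma s\,\langle P(w-k)\rangle_t,\qquad k(-\tau)=k_0 .\tag{9}$$

The right side is continuous in $t$, Lipschitz in $k$, and nonpositive for $k\ge1$. So there is a $C^1$ solution on $[-\tau,0)$, and $k\le1$.

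We work on an initial interval on which $k>\frac12$. Evaluate $g,h,H$ at $(w(x,t),k(t))$, and set

$$E=\langle H\rangle,\qquad N=\langle g^2\rangle,\qquad D=\langle|\nabla g|^2\rangle,\qquad R=\langle(1-k+|g|)\,g^2\rangle .$$

The function $E$ is continuous, and (8) gives $N\le2E\le N+CR$.

*Step 1: the energy inequality.* Testing (2) with $g\rho$ gives, in distributions in $t$,

$$E'\le\int H\rho_t-k'\langle h\rangle-\int(\nabla w+F)\cdot\nabla(g\rho).\tag{10}$$

To justify this, let hats denote values at time $t-\xi$, where $\xi>0$. Since $P$ and $b$ are nondecreasing, $H(w,k)-H(\hat w,k)\le g\,(b(w)-b(\hat w))$. Hence

$$E(t)-E(t-\xi)\le\int\big(b(w)-b(\hat w)\big)g\rho+\int\big(H(\hat w,k)\rho-H(\hat w,\hat k)\hat\rho\big).$$

By (2), for almost every $t$ the first integral equals

$$-\int_{t-\xi}^t\int(\nabla w+F)(x,t')\cdot\nabla(g\rho)(x,t)\,dx\,dt' .$$

Divide by $\xi$ and let $\xi\to0$. The time averages of $\nabla w+F$ converge in $L^2_{\rm loc}$, and the second integral divided by $\xi$ converges locally boundedly to $\int H\rho_t-k'\langle h\rangle$. This proves (10).

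*Step 2: the four terms.* Since $-\int\nabla w\cdot\nabla(g\rho)=-D+\frac12\int g^2\Delta\rho$, inequality (10) reads

$$E'+D\le\int(H-\tfrac12g^2)\rho_t+\tfrac12\int g^2(\rho_t+\Delta\rho)-\int F\cdot\nabla(g\rho)-k'\langle h\rangle .$$

By (4) and (8), the first term on the right is at most $CR/s$. Here the sign $H-\frac12g^2\ge0$ lets us use only the upper bound on $\rho_t$. By (4), the second term is at most $C$.

For any $\varepsilon\in(0,1)$, Young's inequality and (4) bound the third term by

$$\tfrac14D+\frac\varepsilon sN+\frac C\varepsilon f .$$

For the fourth term, (8) and Hölder's inequality give $|\langle g\rangle\langle h-g\rangle|\le CR$. Poincaré's inequality gives $\langle g\rangle^2\ge N-2sD\ge2E-CR-2sD$. So by (9),

$$-k'\langle h\rangle\le-\frac\gamma s\langle g\rangle^2+\frac CsR\le2\gamma D-\frac{2\gamma}sE+\frac CsR .$$

Adding the four bounds and using $2\gamma\le\frac12$, we obtain

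$$E'\le-\tfrac14D-\frac{2\gamma-2\varepsilon}sE+\frac CsR+\frac C\varepsilon f .\tag{11}$$

*Step 3: absorbing $R$.* Suppose that

$$1-k\le\varepsilon,\qquad N\le\varepsilon^2e^{-1/\varepsilon}.\tag{12}$$

We may assume $N>0$, since otherwise $R=0$. Where $|g|>\varepsilon$ we have $\log(g^2/N)\ge1/\varepsilon$, and everywhere $g^2\log(g^2/N)\ge-N$. The logarithmic Sobolev inequality in (6) therefore gives

$$\langle g^2\mathbf 1_{\{|g|>\varepsilon\}}\rangle\le\varepsilon(N+4sD).$$

Since $|g|\le1$, it follows that $R\le\varepsilon(3N+4sD)\le\varepsilon(6E+4sD)$.

Put $\sigma=\gamma/\sqrt{1+\eta}$, so that $\beta/8<\sigma<\gamma$. Fix $\varepsilon\le\eta$ small enough, depending only on $\eta,d,m,\beta$, that (11) becomes

$$E'\le-\frac{2\sigma}sE+\frac C\varepsilon f\qquad\text{as long as (12) holds.}\tag{13}$$

*Step 4: integration.* Set $\delta=\frac15\varepsilon e^{-1/(2\varepsilon)}$. Let $[-\tau,t_*)$ be the maximal initial interval on which $k>1-5\delta$ and $2E<4\delta^2$. It is nonempty by hypothesis. On it, $k>\frac12$ and (12) holds.

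Multiply (13) by $2(\tau/s)^{2\sigma}$ and integrate. Since $2\sigma\le\beta/2$, estimate (7) gives

$$(\tau/s)^{2\sigma}\,2E(t)\le\delta^2+\frac C\varepsilon\tau^{\beta/2}\le(1+\eta)\delta^2,$$

where the last inequality fixes $\tau_0$. Then (9) and $\gamma=\sigma\sqrt{1+\eta}$ give

$$|k'|\le\frac\gamma s\sqrt{2E}\le(1+\eta)\,\delta\,\frac{\sigma s^{\sigma-1}}{\tau^\sigma}.$$

Thus $2E\le2\delta^2$ and $k\ge1-4\delta$ on $[-\tau,t_*)$. By continuity, $t_*=0$.

The bound on $k'$ shows that $k$ has a limit $\ell$ as $t\to0$, and that $|\ell-k(t)|\le(1+\eta)\delta(s/\tau)^\sigma$. Taking $t=-\tau$ gives the first conclusion. The second follows from

$$\langle|P(w-\ell)|\rangle\le\sqrt{2E}+|\ell-k|\le4\delta(s/\tau)^\sigma\le(s/\tau)^{\beta/8}.\qquad\blacksquare$$

We apply the lemma once with each choice of $P$.

**Corollary 4.** *Let $w$ be normalized on $B_2\times[-\tau,0)$, and put $I=\langle w\rangle_{-\tau}$. The constants below do not depend on $w$ or $\tau$.*

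*(i) There are $\nu,\tau_1\in(0,1]$ such that, if $\tau\le\tau_1$ and $I\ge1-\nu$, then $\langle|w-\ell|\rangle_t\le(|t|/\tau)^{\beta/8}$ on $[-\tau,0)$ for some number $\ell$.*

*(ii) For each $\theta\in(0,1)$ there are $\lambda\in(0,1)$ and $\tau_2\in(0,1]$ such that, if $\tau\le\tau_2$ and $I\le\theta$, then $\langle(w-\lambda)_+\rangle_t\to0$ as $t\to0$.*

*Proof.* (i) Take $P(y)=y$, $\eta=\frac12$ and $k_0=1$. Since $H(w,1)\le m(1-w)$, Lemma 3 applies with $\nu=\delta^2/(2m)$.

(ii) Take $P(y)=y_+$, and choose $\eta\le\frac12$ with $(1+2\eta)^2\theta\le1-\eta$. Let $k_0=1-(1+2\eta)\delta$, so that $k_0\ge1-2\delta\ge1-\eta$. We have $b'\le1/(1-\eta)$ on $[k_0,1]$, and $(w-k_0)_+^2\le(1-k_0)^2w$. Hence

$$2\langle H(w,k_0)\rangle_{-\tau}\le\frac{(1+2\eta)^2\delta^2}{1-\eta}\,I\le\delta^2 .$$

Lemma 3 applies and gives $\ell\le k_0+(1+\eta)\delta=1-\eta\delta=:\lambda$. $\blacksquare$

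## 4. Proof of Theorem 1

Take $\theta=1-\nu/2$ in Corollary 4, and put $\tau=\min(\tau_1,\tau_2)$. Let $w$ be normalized in $Q_3$. For $z=(x,t)\in Q_{\sqrt\tau/4}$ define

$$I(z)=\int w(y,-\tau)\,\rho(y-x,-\tau-t)\,dy .$$

This is the average in Corollary 4 for the translate $w(z+\cdot)$, with $\tau+t\in[\tau/2,\tau]$ in place of $\tau$.

The weight in this integral depends continuously on $z$ in $L^1$, and $0\le w\le1$. So there is $r_0\le\sqrt\tau/4$, independent of $w$, such that $I$ oscillates by at most $\nu/2$ on $Q_{r_0}$. One of the following two cases therefore holds.

**Case A: $I\le\theta$ throughout $Q_{r_0}$.** By Corollary 4(ii) and (5), the average of $(w-\lambda)_+$ over $z+S_r$ tends to $0$ as $r\to0$, for every $z\in Q_{r_0}$. The set $S_r$ fills a fixed fraction of $Q_{2r}$. Lebesgue's differentiation theorem for parabolic cylinders gives

$$w\le\lambda\quad\text{a.e. in }Q_{r_0}.$$

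**Case B: $I\ge1-\nu$ throughout $Q_{r_0}$.** By Corollary 4(i) and (5), for each $z\in Q_{r_0}$ there is $\ell(z)$ such that the average of $|w-\ell(z)|$ over $z+S_r$ is at most $Cr^{\beta/4}$ for all $r\le r_0$. In particular $\ell(z)=w(z)$ almost everywhere.

If $z\in Q_r$, then $z+S_r$ contains the fixed set $B_r\times(-3r^2,-2r^2)$, which has comparable measure. So $\ell(z)$ is within $Cr^{\beta/4}$ of the average of $w$ over that set. Hence

$$\operatorname*{ess\,osc}_{Q_r}w\le Cr^{\beta/4}\qquad(r\le r_0).$$

**Rescaling.** For $r\le1$, let $\omega(r)\le1$ be the supremum of $\operatorname{ess\,osc}_{Q_r}w$ over all normalized solutions in $Q_3$.

Fix $\kappa\le r_0$ so small that the change of variables in (3) maps $Q_3$ into $Q_{r_0}$ and $C_\lambda\kappa^\beta\le1$. In Case A, the function $\tilde w$ is then normalized in $Q_3$. The image of $Q_r$ contains $Q_{\kappa r}$, because $\lambda^{1/m-1}\ge1$. The two cases together give

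$$\omega(\kappa r)\le\max\{\lambda\,\omega(r),\ C(\kappa r)^{\beta/4}\}\qquad(0<r\le1).$$

Choose $a\in(0,\beta/4]$ with $\lambda\le\kappa^a$. By induction $\omega(\kappa^n)\le C\kappa^{na}$, and so $\omega(r)\le Cr^a$.

Now let $u$ be as in Theorem 1, and let $z_0\in Q_{3/4}$. Translate $z_0$ to the origin and pass to (2). Apply (3) with $M^m$ in place of $\lambda$ and with a small $\kappa$ depending also on $M$ and $K$. The result is normalized in $Q_3$. Hence

$$\operatorname*{ess\,osc}_{Q_r(z_0)}u^m\le Cr^a\qquad(r\le c),$$

where $c$ and $C$ now depend also on $M$ and $K$. Thus $u^m$ has a representative that is Hölder continuous in $Q_{1/2}$ with exponent $a$ in the parabolic metric. Since $|u(z)-u(z')|\le|u^m(z)-u^m(z')|^{1/m}$, the theorem follows with $\alpha=a/m$. $\blacksquare$

## 5. Proof of Theorem 2

The uniform bound, proved in [KZ] by a Moser-type iteration, follows from Corollary 4(ii). The remaining arguments are standard and are included for completeness. Take $\beta=1-d/p$.

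**The uniform bound.** Let $u$ be a bounded weak solution on $\mathbb R^d\times[0,T)$ with $F=uV$. Suppose that $A$ bounds $\|u(0)\|_\infty$, $\int_{B_1(x)}u(t)$ and $\|V\|_{L^p(B_1(x))}$ for all $x$ and $t$. We claim that

$$M:=\operatorname{ess\,sup}u\le C(d,m,p,A).\tag{14}$$

The function $w=M^{-m}u^m(x,M^{1-m}t/m)$ solves (2) with a field bounded pointwise by $M^{1-m}|V|$. So it is normalized if $M$ is large.

Take $\theta=\frac12$ in Corollary 4(ii). Given a point $(x,t)$ with $t>0$, translate it to the origin and use $\tau=\min(t,\tau_2)$. Since $w\le w^{1/m}$, we have $I\le A/M$ if $\tau=t$, and $I\le C\tau_2^{-d/2}A/M$ otherwise. For large $M$ this gives $I\le\frac12$ at every point. As in Case A, $w\le\lambda<1$ almost everywhere. This contradicts $\operatorname{ess\,sup}w=1$ and proves (14).

**Existence.** Let $\Omega_n=(-n,n)^d$. Choose $V_n\in C_c^\infty(\Omega_n)$ with $\|V_n\|_p\le\|V\|_p$ and $V_n\to V$ in $L^2_{\rm loc}$, and extend $V_n$ periodically. Choose smooth positive periodic data $u_{0,n}\le\|u_0\|_\infty+1$ with $u_{0,n}\mathbf 1_{\Omega_n}\to u_0$ in $L^1$.

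Here, as in [KZ], we use classical solvability [LSU, Chapter V]: if $\varphi$ is smooth with $\varphi'$ between two positive constants, and the drift and data are smooth and periodic, then $u_t=\Delta\varphi(u)+\operatorname{div}(uV_n)$ has a smooth periodic solution. By the maximum principle it lies between $e^{-Lt}\min u_{0,n}$ and $e^{Lt}\max u_{0,n}$, where $L=\|\operatorname{div}V_n\|_\infty$. On each finite time interval we take $\varphi(y)=y^m$ on this range. This gives smooth positive solutions $u_n$ of (1) with $F=u_nV_n$.

Their mass on $\Omega_n$ is conserved, so (14) bounds them uniformly in $n$ and $t$. Testing with $u_n^m$ and using $p\ge2$ gives

$$\frac d{dt}\int_{\Omega_n}\frac{u_n^{m+1}}{m+1}+\frac12\int_{\Omega_n}|\nabla u_n^m|^2\le\frac12\int_{\Omega_n}|u_nV_n|^2\le C,$$

with $C$ depending on the data but not on $n$.

By Theorem 1, a subsequence converges locally uniformly on $\mathbb R^d\times(0,\infty)$. The limit $u$ is a weak solution with the same uniform bound, and $\nabla u^m,uV\in L^2(\mathbb R^d\times(0,T))$. By Fatou's lemma,

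$$\|u(t)\|_1\le\|u_0\|_1,\qquad \int u(t)^{m+1}\le\int u_0^{m+1}+Ct .$$

For $\chi\in C_c^\infty(\mathbb R^d)$, passing to the limit also gives

$$\int(u(t)-u_0)\chi=\int_0^t\!\!\int(u^m\Delta\chi-uV\cdot\nabla\chi).$$

Thus $u(t)\to u_0$ weakly in $L^{m+1}$ as $t\to0$, and the bound on the norm makes this convergence strong. So $u\in C([0,\infty);L^1_{\rm loc})$.

Since $u^m$ and $uV$ are bounded in $L^1(\mathbb R^d)$, taking expanding cutoffs for $\chi$ shows that mass is conserved. As $u\ge0$, continuity in $L^1_{\rm loc}$ and constant mass give $u\in C([0,\infty);L^1)$. This proves (a).

**Uniqueness.** We use the usual $H^{-1}$ argument; compare [BS]. For two global solutions put

$$v=u_1-u_2,\qquad \Phi=u_1^m-u_2^m,\qquad \psi=(1-\Delta)^{-1}v .$$

Then $v\in C([0,T];L^2)$ and $v_t\in L^2(0,T;H^{-1})$, so

$$\frac12\frac d{dt}\|\psi\|_{H^1}^2=\int\Phi(\psi-v)-\int\psi\,V\cdot\nabla\psi+\int\Delta\psi\,V\cdot\nabla\psi .$$

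Both solutions are bounded, so $\Phi v\ge\Phi^2/\Lambda$ for some $\Lambda>0$. The first integral is therefore at most $\frac\Lambda4\|\psi\|_2^2$. The second term is at most $\|V\|_\infty\|\psi\|_{H^1}^2$. Integrating by parts, the third equals

$$\int\Big(\tfrac12|\nabla\psi|^2\operatorname{div}V-\nabla\psi\cdot DV\,\nabla\psi\Big)\le C\|DV\|_\infty\|\psi\|_{H^1}^2 .$$

Since $\psi(0)=0$, Gronwall's lemma gives $\psi=0$. This proves (b). $\blacksquare$

## References

[AL] H. W. Alt and S. Luckhaus, Quasilinear elliptic-parabolic differential equations, *Math. Z.* 183 (1983), 311–341.

[B] T. Black, Refining Hölder regularity theory in degenerate drift-diffusion equations, arXiv:2410.03307.

[BL] S. G. Bobkov and M. Ledoux, From Brunn–Minkowski to Brascamp–Lieb and to logarithmic Sobolev inequalities, *Geom. Funct. Anal.* 10 (2000), 1028–1052.

[BS] A. L. Bertozzi and D. Slepčev, Existence and uniqueness of solutions to an aggregation equation with degenerate diffusion, *Commun. Pure Appl. Anal.* 9 (2010), 1617–1637.

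[CF] L. A. Caffarelli and A. Friedman, Regularity of the free boundary of a gas flow in an $n$-dimensional porous medium, *Indiana Univ. Math. J.* 29 (1980), 361–391.

[DF] E. DiBenedetto and A. Friedman, Hölder estimates for nonlinear degenerate parabolic systems, *J. Reine Angew. Math.* 357 (1985), 1–22.

[HZ] S. Hwang and Y. P. Zhang, Continuity results for degenerate diffusion equations with $L^p_tL^q_x$ drifts, *Nonlinear Anal.* 211 (2021); arXiv:1906.04961.

[KZ] I. Kim and Y. P. Zhang, Regularity properties of degenerate diffusion equations with drifts, arXiv:1711.11143.

[L] N. Liao, A unified approach to the Hölder regularity of solutions to degenerate and singular parabolic equations, *J. Differential Equations* 268 (2020), 5704–5750.

[LSU] O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, *Linear and Quasilinear Equations of Parabolic Type*, American Mathematical Society, 1968.

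[M] M. Mizuno, Hölder estimates for solutions of the Cauchy problem for the porous medium equation with external forces, arXiv:1205.5447.

[S] M. Struwe, On the evolution of harmonic maps in higher dimensions, *J. Differential Geom.* 28 (1988), 485–502.

[SV] L. Silvestre and V. Vicol, Hölder continuity for a drift-diffusion equation with pressure, arXiv:1103.3763.

[T] P. Tilli, Remarks on the Hölder continuity of solutions to elliptic equations in divergence form, *Calc. Var. Partial Differential Equations* 25 (2006), 395–401.
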